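\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmdef}[theorem]{Theorem \& Definition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\PP{\mathbb{P}}
\newcommand\OO{\mathbb{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cO{\mathcal{O}}
\newcommand\hG{\widehat{\Gamma}}
\newcommand\abs[1]{\lvert#1\rvert}
\DeclareMathOperator{\Area}{Area}

\title{Detecting Relative Quasiconvexity with Coned-Off Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Carstensen: under two assumptions on the peripheral subgroups, a semi-algorithm recognizes the finitely generated relatively quasiconvex subgroups of a relatively hyperbolic group and computes their induced peripheral structure. The proof rests on a single inequality between distances in coned-off Cayley graphs, which can be verified by finitely many tests.
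\end{abstract}

\section{Introduction}

Quasiconvexity of a finitely generated subgroup of a hyperbolic group can be recognized in finite time. Kapovich \cite{Kapovich} gave a semi-algorithm for this task, which also finds a quasiconvexity constant.

For a relatively hyperbolic group the corresponding notion is relative quasiconvexity. A relatively quasiconvex subgroup carries an induced peripheral structure, formed from its infinite intersections with conjugates of the peripheral subgroups, and one would like to compute this structure as well. (Section~\ref{sec:prelim} has the definitions.)

\smallskip
In toral relatively hyperbolic groups, Kharlampovich, Miasnikov and Weil \cite{KMW} detected the relatively quasiconvex subgroups of peripherally finite index, and Kim removed the restriction on the index; see \cite[Section~1]{Carstensen} for an account. Carstensen \cite{Carstensen} then proved the following general result, of which this paper gives a simpler proof.

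\begin{theorem}\label{thm:main}
Let $G$ be hyperbolic relative to $\PP=\{P_1,\ldots,P_n\}$, and let $X$ be a symmetric finite generating set of $G$. Take as input a finite relative presentation of $(G,\PP)$, finite presentations of the $P_i$, a finite set $Y\subseteq X^*$ generating a subgroup $H$, and algorithms which decide, for every $i$ and every finite $S\subseteq P_i$,
\begin{enumerate}
\item[(A1)] whether a given element of $P_i$ lies in $\langle S\rangle$, and
\item[(A2)] whether $\langle S\rangle$ is finite.
\end{enumerate}
There is a semi-algorithm which halts on this input exactly when $H$ is relatively quasiconvex. Its output consists of
\begin{itemize}
\item finite generating sets for the members of an induced structure $\OO$ on $H$,
\item constants $\lambda\geq1$ and $c\geq0$ for which $(H,d_{Y\cup\cO})\hookrightarrow(G,d_{X\cup\cP})$ is a $(\lambda,c)$-quasiisometric embedding.
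\end{itemize}
\end{theorem}

The overall plan is Carstensen's: enumerate the possible structures $\OO$, compare the relative metrics of $H$ and $G$ at a bounded scale, and pass from local to global by hyperbolicity. The difficulty is that even a bounded scale involves infinitely many paths. In \cite{Carstensen} this is overcome with an effective form of bounded coset penetration, distortion functions, a separate search for elements that cause backtracking, and a count of long peripheral components.

None of these is needed if one compares the coned-off graphs of $H$ and $G$, includes the cone vertices in the comparison, and allows \emph{no additive constant}. Such an inequality forces the natural map between the graphs to be injective, which excludes backtracking and identifies the induced structure. It also adds up without loss when a geodesic is cut at a vertex. Hence a shortest counterexample gives a closed path that visits no cone vertex twice, and there are only finitely many such paths of bounded length up to translation. This argument, Lemma~\ref{lem:finite}, is the new step.

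The language is borrowed. Coned-off graphs are due to Farb \cite{Farb}, the finiteness just mentioned is essentially Bowditch's fineness \cite{Bowditch}, and angles at cone vertices are used in a similar way by Dahmani \cite{DahmaniAngles}. Lemmas~\ref{lem:necessary} and~\ref{lem:sufficient} are a variant of the description of relative quasiconvexity in fine graphs by Mart\'inez-Pedroza and Wise \cite{MPW}; see also Wan \cite{Wan}. The idea of cutting at peripheral cosets shared by two paths appears, with additive errors, in \cite[Lemma~4.3]{Carstensen}. No result of \cite{Carstensen} is used.

\smallskip
Section~\ref{sec:prelim} states the background results. Section~\ref{sec:coned} expresses relative quasiconvexity in terms of coned-off graphs, and Section~\ref{sec:algorithm} contains the finite check and the algorithm. Section~\ref{sec:discussion}, which is not needed for the proof, shows that (A1) cannot be omitted.

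\section{Preliminaries}\label{sec:prelim}

The input of Theorem~\ref{thm:main} is fixed until the end of Section~\ref{sec:algorithm}. The length of a word or path $w$ is written $\abs{w}$, and $\abs{g}_Z$ is the word length of a group element with respect to $Z$. Elements of $P_i$ are given as words in the finite generating set $X_i$ of its presentation. Taking $S=\emptyset$ in (A1) solves the word problem in $P_i$.

Let $\cP$ be the disjoint union of the sets $P_i\setminus\{1\}$, and let $\Gamma$ be the Cayley graph $\Gamma(G,X\cup\cP)$. For a family $\OO$ of subgroups of $H$, the alphabet $\cO$ is formed in the same way. Let $\langle X,P_1,\ldots,P_n\mid R\rangle$ be the given relative presentation. The relators may be assumed to be reduced words in $F=F(X)*P_1*\cdots*P_n$. The \emph{area} of a cycle $q$ in $\Gamma$ is the least number of conjugates of elements of $R^{\pm1}$ whose product in $F$ is the label of $q$.

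\begin{definition}[Osin \cite{Osin}]
The group $G$ is \emph{hyperbolic relative to $\PP$} if there is a $C$ with $\Area(q)\leq C\abs{q}$ for all cycles $q$ in $\Gamma$. The subgroup $H$ is \emph{relatively quasiconvex} if the vertices of all geodesics of $\Gamma$ with endpoints in $H$ lie at uniformly bounded $d_X$-distance from $H$.
\end{definition}

\begin{thmdef}[{\cite[Thms.~9.1, 10.1]{Hruska}, \cite[Prop.~2.29]{Osin}}]\label{thm:induced}
Suppose the finitely generated subgroup $H$ is relatively quasiconvex. Then the infinite subgroups of the form $H\cap gP_ig^{-1}$ fall into finitely many $H$-conjugacy classes. A system $\OO$ of representatives is called an \emph{induced structure}. Its members are finitely generated, and $(H,d_{Y\cup\cO})\hookrightarrow(G,d_{X\cup\cP})$ is a quasiisometric embedding.
\end{thmdef}

The remaining results do not involve $H$.

\begin{theorem}[Dahmani \cite{Dahmani}, Farb \cite{Farb}, Osin \cite{Osin}]\label{thm:effective}
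From the presentations and solutions to the word problems in the $P_i$, one can compute a constant $C$ as above, a $\delta$ such that $\Gamma$ is $\delta$-hyperbolic, and a solution to the word problem in $G$.
\end{theorem}

Here $C$ comes from Dahmani's algorithm. The other two items are obtained effectively from $C$ by the proofs of \cite[III.H.2.9]{BH} and \cite[Thm.~5.1]{Osin}.

\begin{lemma}[{Osin \cite[Lemma~2.27]{Osin}}]\label{lem:isolated}
Let $M$ be the largest length of a relator in $R$. Suppose a cycle $q$ in $\Gamma$ has exactly one $P_i$-edge in the coset $gP_i$. Then the label of this edge is a product of at most $M\cdot\Area(q)$ letters of $P_i$ that occur in $R^{\pm1}$.
\end{lemma}

Bounded coset penetration is needed only in the following non-effective form.

\begin{theorem}[{Osin \cite[Thm.~3.23]{Osin}}]\label{thm:fellow}
Let $\gamma$ be a geodesic and $\gamma'$ a quasigeodesic in $\Gamma$ with the same endpoints. Suppose $\gamma'$ has at most one $P_i$-edge in each coset $gP_i$, for every $i$. Then each vertex of $\gamma$ is within $d_X$-distance $\varepsilon$ of a vertex of $\gamma'$, where $\varepsilon$ depends only on $\Gamma$ and the quasigeodesic constants.
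\end{theorem}

The last result is the usual local-to-global principle, applied to the broken geodesic through a sequence of points. The constants in its proof are explicit.

\begin{theorem}[{\cite[Ch.~3, Thm.~1.4]{CDP}}]\label{thm:local}
From $\delta\geq0$ and $\kappa\geq1$ one can compute integers $\lambda\geq\kappa$, $c\geq0$ and $L\geq1$ with the following property. If points $x_0,\ldots,x_k$ of a $\delta$-hyperbolic geodesic space satisfy
\[
\abs{s-t}/\kappa\leq d(x_s,x_t)\leq\kappa\abs{s-t}\qquad\text{whenever }\abs{s-t}\leq L,
\]
then $k\leq\lambda\, d(x_0,x_k)+c$.
\end{theorem}

\section{Coned-Off Graphs}\label{sec:coned}

The \emph{coned-off graph} $\hG$ is obtained from $\Gamma(G,X)$ by adding, for each $i$ and each coset $gP_i$, a \emph{cone vertex} $gP_i$, joined to all elements of that coset by edges of length $\frac12$. Its metric is denoted by $d$.

When a path passes from $x$ through a cone vertex $gP_i$ to $xp$, the number $\abs{p}_{X_i}$ is called the \emph{angle} of this passage. For $p\neq1$ the passage corresponds to an edge of $\Gamma$ labeled $p$. Thus paths between elements of $G$ can be read in $\Gamma$, and $d=d_{X\cup\cP}$ on $G$.

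\begin{lemma}\label{lem:angle}
One can compute an $A$ such that, if $x,xp\in gP_i$ are joined in $\hG$ by a path of length $\ell$ avoiding the cone vertex $gP_i$, then $\abs{p}_{X_i}\leq A\ell$.
\end{lemma}

\begin{proof}
Assume $p\neq1$, so that $\ell\geq1$. Read the path in $\Gamma$ and close it with the edge labeled $p^{-1}$. This gives a cycle of length at most $2\ell$ to which Lemma~\ref{lem:isolated} applies. Hence $A$ can be taken to be $2MC$ times an upper bound for the $X_i$-lengths of the peripheral letters in $R$.
\end{proof}

\begin{definition}
A \emph{candidate} is a finite, possibly empty, list of triples $(i_j,g_j,S_j)$, $1\leq j\leq m$, where $g_j\in X^*$ and $S_j\subseteq P_{i_j}$ is finite, such that
\[
O_j:=g_j\langle S_j\rangle g_j^{-1}
\]
is an infinite subgroup of $H$. Write $\OO=(O_1,\ldots,O_m)$, and let $\mu$ be the maximum of $1$, the lengths $\abs{y}$ for $y\in Y$, and the numbers $2\abs{g_j}+1$.
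\end{definition}

Given a candidate, let $\Lambda$ be the coned-off graph of $H$ with respect to $Y$ and $\OO$. Its metric $d_\Lambda$ equals $d_{Y\cup\cO}$ on $H$. Define an $H$-equivariant map $\varphi\colon\Lambda\to\hG$ on vertices by
\[
\varphi(h)=h,\qquad\varphi(hO_j)=hg_jP_{i_j}.
\]
The edge from $h$ to $hy$ is sent to the path labeled by the word $y$. The edge from $h$ to $hO_j$ is sent to the path labeled $g_j$, followed by the edge to $hg_jP_{i_j}$. So $\varphi$ multiplies lengths by at most $\mu$, and a path $\varphi(\alpha)$ meets cone vertices only at the images of the cone vertices of $\alpha$.

Every vertex of $\Lambda$ is within $\frac12$ of $H$. Therefore, if $d_\Lambda\leq\lambda d+c$ on $H$, then
\begin{equation}\label{eq:extend}
d_\Lambda(u,v)\leq\lambda\, d(\varphi u,\varphi v)+\lambda\mu+c+1\qquad\text{for all vertices $u,v$ of $\Lambda$.}
\end{equation}

\begin{lemma}\label{lem:necessary}
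If $H$ is relatively quasiconvex, there are a candidate and a $\kappa$ such that $d_\Lambda(u,v)\leq\kappa\, d(\varphi u,\varphi v)$ for all vertices $u,v$ of $\Lambda$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:induced}, an induced structure with members $O_j=H\cap g_jP_{i_j}g_j^{-1}$ defines a candidate for which \eqref{eq:extend} holds with some $\lambda$ and $c$. The $H$-stabilizer of $\varphi(hO_j)$ is $hO_jh^{-1}$. So $\varphi(hO_j)=\varphi(h'O_k)$ implies first that $j=k$, and then that $h^{-1}h'\in O_j$. Thus distinct vertices have images at distance at least $\frac12$, and $\kappa=\lambda+2(\lambda\mu+c+1)$ works.
\end{proof}

\begin{lemma}\label{lem:sufficient}
Suppose that, for some candidate, $\varphi$ is injective on vertices and $d_\Lambda\leq\lambda d+c$ on $H$. Then $H$ is relatively quasiconvex and $\OO$ is an induced structure.
\end{lemma}

\begin{proof}
Quasiconvexity follows as in \cite[Thm.~4.13]{Osin}. Let $\alpha$ be a geodesic of $\Lambda$ between elements of $H$, and read $\varphi(\alpha)$ in $\Gamma$. Any subpath $q$ can be extended by at most $\mu$ at each end to the image of a subpath of $\alpha$ with endpoints in $H$. Hence
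\[
\abs{q}\leq\mu\bigl(\lambda(d(q_-,q_+)+2\mu)+c\bigr),
\]
where $q_\pm$ are the endpoints of $q$, and $\varphi(\alpha)$ is a uniform quasigeodesic. By injectivity it has at most one $P_i$-edge in each coset. Its vertices are within $d_X$-distance $\mu$ of $H$, so Theorem~\ref{thm:fellow} shows that $H$ is relatively quasiconvex.

An injective equivariant map preserves stabilizers, so $O_j=H\cap g_jP_{i_j}g_j^{-1}$. Now let $U=H\cap gP_ig^{-1}$ be any infinite subgroup of this form. It is the $H$-stabilizer of the cone vertex $z=gP_i$. It suffices to show that $z$ is in the image of $\varphi$ and that $U$ fixes no other cone vertex of $\hG$. Then $U$ is the stabilizer of exactly one cone vertex of $\Lambda$, and so is conjugate in $H$ to exactly one $O_j$.

If either claim fails, then $1$ is joined to every $h\in U$ by a path of uniformly bounded length avoiding $z$:
\begin{itemize}
\item If $z$ is not in the image, take the image of a geodesic of $\Lambda$ from $1$ to $h$. Its length is bounded because $d(1,h)\leq2\abs{g}_X+1$.
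\item If $U$ fixes $g'P_{i'}\neq z$, go along $X$-edges to $g'$, through the cone vertex $g'P_{i'}$ to $hg'$, and along $X$-edges to $h$.
\end{itemize}
Adding $\abs{g}_X$ edges at each end gives a path from $g$ to $hg$ avoiding $z$. By Lemma~\ref{lem:angle}, $\abs{g^{-1}hg}_{X_i}$ is bounded independently of $h\in U$. This is impossible, since $U$ is infinite.
\end{proof}

\section{Algorithm}\label{sec:algorithm}

Although $\Lambda$ need not be locally finite, the inequality of Lemma~\ref{lem:necessary} can be verified at any bounded scale.

\begin{lemma}\label{lem:finite}
There is a semi-algorithm which, given a candidate and integers $\kappa,L\geq1$, halts exactly when
\begin{equation}\label{eq:local}
d_\Lambda(u,v)\leq\kappa\, d(\varphi u,\varphi v)\quad\text{for all vertices $u,v$ with $d_\Lambda(u,v)\leq L$.}
\end{equation}
\end{lemma}

\begin{proof}
Put $D=A(\mu+1)L$. A \emph{test} consists of a path $\alpha$ in $\Lambda$ containing the vertex $1$, say from $u$ to $v$, and a path $\beta$ in $\hG$ from $\varphi v$ to $\varphi u$, such that $\abs{\alpha},\abs{\beta}\leq L$ and all angles of the closed path $\varphi(\alpha)\beta$ are at most $D$. This includes any angles where the two paths join. The test is \emph{passed} if $d_\Lambda(u,v)\leq\kappa\abs{\beta}$.

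\smallskip
\emph{Condition \eqref{eq:local} holds if and only if all tests are passed.}
The forward implication is clear. Suppose \eqref{eq:local} fails, and choose a counterexample $u,v$ with $d_\Lambda(u,v)$ minimal. Let $\alpha$ be a geodesic from $u$ to $v$ and $\beta$ a geodesic from $\varphi v$ to $\varphi u$, so that $\kappa\abs{\beta}<\abs{\alpha}\leq L$. Since $u\neq v$, the path $\alpha$ contains an element of $H$, which after translation is $1$.

By minimality, the inequality in \eqref{eq:local} holds for every pair of vertices of $\alpha$ other than $\{u,v\}$. In particular, $\varphi$ identifies no such pair of distinct vertices. Moreover, no inner vertex $w$ of $\alpha$ is mapped onto $\beta$, since otherwise
\begin{align*}
d_\Lambda(u,v)&=d_\Lambda(u,w)+d_\Lambda(w,v)\\
&\leq\kappa\, d(\varphi u,\varphi w)+\kappa\, d(\varphi w,\varphi v)=\kappa\, d(\varphi u,\varphi v).
\end{align*}
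Hence the closed path $\varphi(\alpha)\beta$ passes through each cone vertex at most once. (If $\varphi u=\varphi v$ is a cone vertex, then $\beta$ is trivial and the two ends of $\varphi(\alpha)$ form a single passage.) The closed path has length at most $(\mu+1)L$. Lemma~\ref{lem:angle}, applied to the complement of each passage, bounds all its angles by $D$. So $(\alpha,\beta)$ is a test, and it is not passed.

\smallskip
\emph{There are finitely many tests, and they can be listed.}
The path $\alpha$ consists of boundedly many $Y$-edges and passages through cone vertices, possibly with an edge to a cone vertex at either end. A passage leads from some $h$ to $hg_jpg_j^{-1}$, where $p\in\langle S_j\rangle$ and $\abs{p}_{X_{i_j}}\leq D$. These finitely many $p$ are found with (A1), which gives a finite list of possible $\alpha$. Read from $1$, the closed path $\varphi(\alpha)\beta$ is spelled by a word of length at most $(\mu+1)L$ over the finite alphabet
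\[
X\sqcup\bigsqcup_i\{p\in P_i:\abs{p}_{X_i}\leq D\}.
\]
The word problem in $G$ decides which of these words give closed paths. Comparing their labels with those of the paths $\varphi(\alpha)$ yields all tests.

\smallskip
The semi-algorithm lists the tests and searches, for each of them, for a path in $\Lambda$ from $u$ to $v$ of length at most $\kappa\abs{\beta}$. It halts once all searches have succeeded. Such a search finds a path whenever one exists, because the $O_j$ are given by generators: paths in $\Lambda$ can be enumerated, and an equality $h=h'$ or $hO_j=h'O_j$ of vertices can be confirmed with the word problem in $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The semi-algorithm has three steps.
\begin{itemize}
\item Step 1: Compute $\delta$, $A$ and a solution to the word problem in $G$ (Theorem~\ref{thm:effective} and Lemma~\ref{lem:angle}).

\item Step 2: Enumerate all pairs consisting of a candidate and an integer $\kappa\geq\mu$. This is possible because (A2) decides whether $\langle S_j\rangle$ is infinite, and $g_jS_jg_j^{-1}\subseteq H$ can be confirmed by a search through words in $Y^{\pm1}$.

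\item Step 3: For each pair, compute $\lambda,c,L$ from $\delta$ and $\kappa$ by Theorem~\ref{thm:local}, increase $L$ so that $L\geq\lambda\mu+c+1$, and start the semi-algorithm of Lemma~\ref{lem:finite}. Run all these instances in parallel. When one of them halts, stop and return its sets $g_jS_jg_j^{-1}$ and its constants $\lambda,c$.
\end{itemize}

Suppose an instance halts, so that \eqref{eq:local} holds. Since $\mu\leq\kappa$, the vertices $h_0,\ldots,h_k$ of any geodesic in $\Gamma(H,Y\cup\cO)$ satisfy the hypothesis of Theorem~\ref{thm:local} in $\Gamma$. Therefore
\[
d_\Lambda\leq\lambda d+c\quad\text{and}\quad d\leq\mu\, d_\Lambda\leq\lambda\, d_\Lambda\qquad\text{on }H,
\]
and the inclusion is a $(\lambda,c)$-quasiisometric embedding. If two vertices satisfy $\varphi u=\varphi v$, then $d_\Lambda(u,v)\leq L$ by \eqref{eq:extend}, and so $u=v$ by \eqref{eq:local}. By Lemma~\ref{lem:sufficient}, $H$ is relatively quasiconvex and $\OO$ is an induced structure.

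Conversely, suppose $H$ is relatively quasiconvex. Lemma~\ref{lem:necessary} provides a candidate for which \eqref{eq:local} holds for all sufficiently large $\kappa$ and every $L$. So some instance halts.
\end{proof}

\section{Discussion}\label{sec:discussion}

Assumption (A2) serves only to keep finite groups out of the candidates. Without it, the same proof returns an induced structure together with some finite groups. This variant, and the necessity of (A2) for the full statement, were noted in \cite[Section~5]{Carstensen}.

The same section leaves open whether (A1) can be relaxed. The following example shows that (A1) is needed even to detect relative quasiconvexity.

\begin{proposition}
There is a hyperbolic group $K$ with the following property. If $P$ is finitely presented and relative quasiconvexity of finitely generated subgroups of $(P*K,\{P\})$ is semi-decidable, then $P$ has an algorithm as in \textup{(A1)}.
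\end{proposition}

\begin{proof}
By Rips \cite{Rips}, some hyperbolic group $K$ has a subgroup $N=\langle a,b\rangle$ that is not quasiconvex. Let $X$ be the union of finite symmetric generating sets of $P$ and $K$. A geodesic of $\Gamma$ follows the free product normal form. It crosses each $P$-syllable in one edge and each $K$-syllable along a geodesic of $K$. Given a finitely generated $O\leq P$ and $p\in P$, put
\[
H=\langle O,\ a,\ pbp^{-1}\rangle.
\]

If $p\in O$, then $H=O*N$. The retraction $P*K\to K$ maps $H$ onto $N$ and does not increase $d_X$. Relative quasiconvexity of $H$ would therefore make $N$ quasiconvex in $K$, so $H$ is not relatively quasiconvex.

If $p\notin O$, write $h\in H$ as a reduced word in the subgroups $O$, $\langle a\rangle$ and $p\langle b\rangle p^{-1}$. Consecutive nontrivial powers of $a$ or $b$ are separated by an element of $O\setminus\{1\}$, $p^{-1}(O\setminus\{1\})p$, $Op$ or $p^{-1}O$, and none of these sets contains $1$. So these powers are the $K$-syllables of $h$. Powers of $a$ are read from vertices in $H$, and powers of $b$ from vertices in $Hp$. Since cyclic subgroups of $K$ are quasiconvex, geodesics from $1$ to $h$ stay uniformly $d_X$-close to $H$. Thus $H$ is relatively quasiconvex.

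The hypothesis now makes $p\notin O$ semi-decidable, and $p\in O$ is semi-decidable in every finitely presented group.
\end{proof}

For instance, $P=F_2\times F_2$ satisfies (A2), being torsion-free with solvable word problem, but fails (A1) by Mihailova's theorem \cite{Mihailova}. Hence no semi-algorithm detects relative quasiconvexity in $(P*K,\{P\})$.

\end{document}
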